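\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\dist{{\rm dist}}
\def\ddt{\frac{\d}{\d t}}
\def\la{\langle}
\def\ra{\rangle}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\H{{\mathbb H}}
\def\V{{\mathbb V}}
\def\B{{\mathbb B}}
\def\D{{\mathbb D}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\G{{\mathfrak G}}
\def\dom{{\mathcal D}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Voigt attractors without volume contraction]
{The dimension of Voigt attractors\\ without volume contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the estimate of Coti Zelati and Gal for the
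fractal dimension of the global attractor of the three-dimensional
Navier-Stokes-Voigt equations. The proof consists in differentiating the Riesz
energy of finitely many solutions. It uses no linearized flow, no trace formula
and no inequality for orthonormal families, and the existence of the attractor
is part of the conclusion. The resulting bound grows like $\alpha^{-3/2}$,
rather than $\alpha^{-3}$, as the regularization parameter vanishes. The same
computation produces exponential attractors, whose dimension obeys this bound
increased by one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A standard way to count the degrees of freedom of a viscous flow is to
estimate the dimension of its attractor. In three dimensions this can be carried
out for regularized models, such as the Navier-Stokes-Voigt (NSV) equations
studied by Oskolkov \cite{Osk}. One then asks how the dimension depends on the
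regularization length $\alpha$ and on the Grashof number $\G$.

Kalantarov and Titi \cite{KT} gave a bound of order $\alpha^{-6}$ for the global
attractor $\A_\alpha$. The main theorem of Coti Zelati and Gal
\cite[Theorem 5.2]{CZG} improves it to
\begin{equation}\label{eq:CZG}
\dim_{\V_\alpha}\A_\alpha\leq \frac{c}{\alpha^3}
\left[1+\frac{1+\lambda_1\alpha^2}{\lambda_1}\,\G^4\right]^{3/2},
\qquad \alpha\in(0,1],
\end{equation}
where $\lambda_1$ is the first Stokes eigenvalue. Later, Ilyin and Zelik
\cite{IZ} obtained a bound of order
$\G^2(\alpha^2\lambda_1)^{-3/4}\min\{(\alpha^2\lambda_1)^{-3/4},\G^2\}$ for small
$\alpha^2\lambda_1$ and large $\G$. Ilyin, Kalantarov and Zelik \cite{IKZ}
sharpened this further by means of the Lieb-Thirring and Cwikel-Lieb-Rozenblum
inequalities.

All these results rest on the volume contraction method \cite{CF,T}. One first
constructs the attractor and checks that the semigroup is uniformly
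differentiable on it. Liouville's formula then expresses the growth of volumes
under the linearized flow through traces, which are estimated by an inequality
for orthonormal families. Finally, a general theorem \cite{CF,CI} turns
contraction of volumes into a bound on the fractal dimension. The trace estimate
can be very short, as in \cite{IZ}, but it is only one of these steps. Classical
covering arguments \cite{La} dispense with differentiability, but the one
carried out in \cite[Sections 4 and 5]{CZG} gives a bound that is exponential in
$\alpha^{-2}$.

The purpose of this note is (a) to prove \eqref{eq:CZG}, in a stronger form, with
none of this machinery, and (b) to obtain exponential attractors from the same
computation. We follow $N$ solutions $u_1,\dots,u_N$ and consider
$$
Z(t)=\sum_{i,j=1}^N
\frac{a_i(t)a_j(t)}{\big(\|u_i(t)-u_j(t)\|_\alpha^2+\e^{-\gamma t}\big)^{p}},
$$
where the $a_i$ are bounded integrating factors. The difference of two solutions
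is damped, except along finitely many fixed directions. Since the kernel is
positive definite, any one direction carries, on average over the pairs, at most
a fraction $1/(2p)$ of the squared distance. Hence $Z$ grows exponentially if $p$
is large, and this is impossible when the solutions are both numerous and well
separated. The only inequalities we quote for (a) are Ladyzhenskaya's and the
usual lower bound on the Stokes eigenvalues. Our aim is a simpler proof, and we
do not claim to improve on \cite{IKZ}.

The ingredients are classical. Separating the low modes in the difference of two
solutions goes back to Foias and Prodi \cite{FP}, and is done for the NSV
equations in \cite{KT}. The positive definiteness of our kernel, with its proof
by superposition of Gaussians, is due to Schoenberg \cite{Sch}. Sums over pairs
are a familiar way to measure dimension, in Frostman's energy method, in the
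correlation sums of \cite{GP}, and in Meckes' description of the box-counting
dimension \cite{Me}. What we believe to be new is the differential inequality for
$Z$, which takes the place of the trace formula.

Section 2 fixes the notation, and Section 3 contains the whole proof of
\eqref{eq:CZG}. The last two sections are complements: Section 4 deals with
exponential attractors, and Section 5 recalls the short compactness argument for
the limit $\alpha\to0$.

\section{Abstract setting}

\subsection{The fluid equations}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, and let $\nu>0$ and
$\alpha\in(0,1]$. For a time-independent force $f\in L^2(\Omega)^3$, the NSV
equations are
$$
u_t-\alpha^2\Delta u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=f,\qquad
{\rm div}\,u=0,\qquad u|_{\partial\Omega}=0.
$$

\subsection{Functional setting}
As usual, $\H$ and $\V$ are the closures in $L^2(\Omega)^3$ and $H^1(\Omega)^3$
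of the divergence-free test fields. We write $|\cdot|$ and $\la\cdot,\cdot\ra$
for the norm and the scalar product of $\H$, and $\|u\|=|\nabla u|$. The Hilbert
space $\V_\alpha$ is $\V$ with the norm
$$
\|u\|_\alpha^2=|u|^2+\alpha^2\|u\|^2
$$
and the corresponding scalar product $\la\cdot,\cdot\ra_\alpha$. With $P$ the
Leray projection, put $A=-P\Delta$, $B(u,v)=P[(u\cdot\nabla)v]$ and $g=Pf$. The
equations become
\begin{equation}\label{eq:NSV}
\dot u+\alpha^2A\dot u+\nu Au+B(u,u)=g.
\end{equation}
Let $0<\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $A$. We normalize
the eigenfunctions $e_k$ so that they form an orthonormal basis of $\V_\alpha$.

The letter $c$ denotes positive constants depending only on the shape of
$\Omega$. Constants $C$ may depend on $\Omega,\nu,g,\alpha$, but not on time, on
the solutions considered, or on their number. They will not enter the dimension
estimates. We use the identity $\la B(u,w),w\ra=0$ for $u,w\in\V$,
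Ladyzhenskaya's inequality \cite[Chapter III, Lemma 3.5]{TNS}
\begin{equation}\label{eq:lady}
\|w\|_{L^4}^2\leq 2|w|^{1/2}\|w\|^{3/2},\qquad w\in\V,
\end{equation}
and the eigenvalue bound \cite{I}
\begin{equation}\label{eq:weyl}
\lambda_k\geq c\lambda_1k^{2/3},\qquad k\geq1.
\end{equation}

\subsection{The dynamical system}
Set
$$
\G=\frac{|g|}{\nu^2\lambda_1^{3/4}},\qquad K=\frac{|g|^2}{\nu^2\lambda_1},\qquad
\mu=\frac{\nu\lambda_1}{1+\lambda_1\alpha^2},\qquad R^2=\frac{2\nu K}{\mu}.
$$
After applying $(I+\alpha^2A)^{-1}$, equation \eqref{eq:NSV} is an ordinary
differential equation in $\V_\alpha$, whose vector field is Lipschitz on bounded
sets. Testing with $u$ gives
\begin{equation}\label{eq:energy}
\ddt\|u\|_\alpha^2+\nu\|u\|^2\leq\nu K,\qquad\text{where}\quad
\nu\|u\|^2\geq\mu\|u\|_\alpha^2 .
\end{equation}
So the solutions are global and of class $C^1$ in $\V_\alpha$, and they define a
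semigroup of continuous maps $S_\alpha(t)$. If $g=0$, they all decay
exponentially and $\{0\}$ is both the global and an exponential attractor. We
therefore assume $g\neq0$. By \eqref{eq:energy}, the ball
$$
\B_\alpha=\{u\in\V_\alpha:\|u\|_\alpha\leq R\}
$$
is absorbing and positively invariant, and each solution in $\B_\alpha$ satisfies
\begin{equation}\label{eq:mean}
\int_0^t(\theta_u(s)-1)\,\d s\leq \frac{R^2}{\nu K}\quad\text{for all }t\geq0,
\qquad\text{where}\quad \theta_u=\frac{\|u\|^2}{K}.
\end{equation}

\section{Fractal dimension estimates}

\noindent The global attractor is the compact set $\A_\alpha$ that satisfies
$S_\alpha(t)\A_\alpha=\A_\alpha$ for $t\geq0$ and attracts every bounded set. Its
fractal dimension is $\limsup_{\eps\to0}\log N_\eps/\log(1/\eps)$, where $N_\eps$
is the least number of $\eps$-balls of $\V_\alpha$ that cover it. Define
$$
\kappa=\frac{8K}{\nu^2}=8\lambda_1^{1/2}\G^2,\qquad
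\gamma=\nu\min\Big\{\frac\kappa\alpha,\frac1{\alpha^2}\Big\},\qquad
\Lambda=\kappa^2+\frac{2\kappa}{\alpha},\qquad
\sigma=\sum_{\lambda_k<\Lambda}\frac{\Lambda}{\lambda_k}.
$$
Our main result reads as follows.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1]$, the semigroup $S_\alpha(t)$ has a global attractor
$\A_\alpha$ in $\V_\alpha$, and $\dim_{\V_\alpha}\A_\alpha\leq18\sigma$. Moreover,
\begin{equation}\label{eq:bounds}
\sigma\leq c\left[\G^4+\frac{\G^2}{\alpha\sqrt{\lambda_1}}\right]^{3/2}
\qquad\text{and}\qquad
\sigma\leq\frac{c}{\alpha^3}
\left[\frac{1+\lambda_1\alpha^2}{\lambda_1}\,\G^4\right]^{3/2}.
\end{equation}
In particular, \eqref{eq:CZG} holds.
\end{theorem}

\subsection{The difference of two solutions}
We begin with an energy estimate.

\begin{lemma}\label{lem:diff}
The difference $w=u-v$ of two solutions of \eqref{eq:NSV} satisfies
$$
\frac1\gamma\ddt\|w\|_\alpha^2\leq
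\Big(\frac{\theta_u+\theta_v}{4}-1\Big)\|w\|_\alpha^2
+\frac32\sum_{\lambda_k<\Lambda}\frac{\Lambda}{\lambda_k}\la w,e_k\ra_\alpha^2 .
$$
\end{lemma}

\begin{proof}
Put $X=\frac\nu2\|w\|^2$ and $Y=\nu\kappa|w|\|w\|$. Subtracting the equations,
testing with $w$ and using \eqref{eq:lady}, we get
\begin{align*}
\ddt\|w\|_\alpha^2+2\nu\|w\|^2&=-2\la B(w,v),w\ra\leq4\|v\||w|^{1/2}\|w\|^{3/2}\\
&=2\sqrt{\theta_vXY}\leq\theta_v\min\{X,Y\}+\max\{X,Y\}.
\end{align*}
Both $\alpha^2\|w\|^2$ and $2\alpha|w|\|w\|$ are at most $\|w\|_\alpha^2$, so
$\min\{X,Y\}\leq\frac\gamma2\|w\|_\alpha^2$. Also,
$$
\max\{X,Y\}\leq\frac\nu2\big(\|w\|^2+\kappa^2|w|^2\big),\qquad
\gamma\|w\|_\alpha^2\leq\frac{\nu\kappa}{\alpha}|w|^2+\nu\|w\|^2 .
$$
Therefore
$$
\ddt\|w\|_\alpha^2+\gamma\Big(1-\frac{\theta_v}2\Big)\|w\|_\alpha^2
\leq\frac\nu2\big(\Lambda|w|^2-\|w\|^2\big)
=\frac\nu2\sum_{k\geq1}\frac{\Lambda-\lambda_k}{1+\alpha^2\lambda_k}
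\la w,e_k\ra_\alpha^2 .
$$
Discard the terms with $\lambda_k\geq\Lambda$. For the others,
$$
\nu\,\frac{\Lambda-\lambda_k}{1+\alpha^2\lambda_k}
\leq\frac{\Lambda}{\lambda_k}\cdot\frac{\nu\lambda_k}{1+\alpha^2\lambda_k}
\leq\frac{\Lambda}{\lambda_k}\,\nu\min\{\Lambda,\alpha^{-2}\}
\leq3\gamma\frac{\Lambda}{\lambda_k},
$$
because $\Lambda\leq3\kappa/\alpha$ when $\kappa\alpha\leq1$, and
$\gamma=\nu\alpha^{-2}$ otherwise. The same estimate holds with $u$ and $v$
exchanged, and the claim is the average of the two.
\end{proof}

\subsection{A positive definite kernel}
For a single pair of solutions, the last term in Lemma \ref{lem:diff} may well
exceed the damping. We control it by summing over all pairs.

\begin{lemma}\label{lem:kernel}
Let $x_1,\dots,x_N\in\V_\alpha$, $a_1,\dots,a_N\in\R$ and $p,r>0$, and put
$\rho_{ij}=\|x_i-x_j\|_\alpha^2+r$. Then every unit vector $e\in\V_\alpha$
satisfies
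$$
\sum_{i,j}\frac{a_ia_j}{\rho_{ij}^{p}}\,
\frac{\la x_i-x_j,e\ra_\alpha^2}{\rho_{ij}}
\leq\frac1{2p}\sum_{i,j}\frac{a_ia_j}{\rho_{ij}^{p}} .
$$
\end{lemma}

\begin{proof}
Identify the span of $e,x_1,\dots,x_N$ with a Euclidean space. For $s>0$ we have
$\e^{-s\|x\|_\alpha^2}=\int\cos\la\xi,x\ra_\alpha\,\phi_s(\xi)\,\d\xi$, where
$\phi_s$ is a positive Gaussian. Differentiating twice in the direction $e$
yields
$$
\big(1-2s\la x,e\ra_\alpha^2\big)\e^{-s\|x\|_\alpha^2}
=\frac1{2s}\int\cos\la\xi,x\ra_\alpha\,\la\xi,e\ra_\alpha^2\,\phi_s(\xi)\,\d\xi .
$$
Since $\sum_{i,j}a_ia_j\cos(t_i-t_j)=(\sum_ia_i\cos t_i)^2+(\sum_ia_i\sin t_i)^2$
for all real $t_1,\dots,t_N$, it follows that
$$
\sum_{i,j}a_ia_j\big(1-2s\la x_i-x_j,e\ra_\alpha^2\big)
\e^{-s\|x_i-x_j\|_\alpha^2}\geq0 .
$$
Multiply by $s^{p-1}\e^{-sr}$ and integrate over $s>0$. The claim follows from
$\int_0^\infty s^{p-1}\e^{-s\rho}\,\d s=\Gamma(p)\rho^{-p}$ and
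$\Gamma(p+1)=p\,\Gamma(p)$.
\end{proof}

\subsection{Counting separated solutions}
We now come to the main step. Put $d=18\sigma$ and $\omega=\gamma/8$.

\begin{proposition}\label{prop:count}
There is a constant $C$ with the following property. For every $T\geq0$, each set
$F\subset S_\alpha(T)\B_\alpha$ is covered by at most $C\e^{d\omega T}$ closed
balls of radius $C\e^{-\omega T}$ centered in $F$.
\end{proposition}

\begin{proof}
If $\sigma=0$, then Lemma \ref{lem:diff}, estimate \eqref{eq:mean} and the
Gronwall lemma show that $S_\alpha(T)\B_\alpha$ has diameter at most
$C\e^{-\gamma T/4}$, and one ball suffices. Otherwise, let $p=3\sigma>0$. Given
solutions $u_1,\dots,u_N$ in $\B_\alpha$, define
$$
\rho_{ij}(t)=\|u_i(t)-u_j(t)\|_\alpha^2+\e^{-\gamma t},\qquad
a_i(t)=\exp\Big(\frac{p\gamma}4\int_0^t(\theta_{u_i}-1)\,\d s\Big),\qquad
Z=\sum_{i,j}\frac{a_ia_j}{\rho_{ij}^p}.
$$
By \eqref{eq:mean}, $0<a_i\leq C$. By Lemma \ref{lem:diff} and
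$\theta_{u_i},\theta_{u_j}\geq0$,
$$
\frac{\dot\rho_{ij}}{\gamma\rho_{ij}}\leq\frac{\theta_{u_i}+\theta_{u_j}}4-1
+\frac32\sum_{\lambda_k<\Lambda}\frac{\Lambda}{\lambda_k}\,
\frac{\la u_i-u_j,e_k\ra_\alpha^2}{\rho_{ij}} .
$$
When we differentiate $Z$, the derivatives of the weights cancel the terms in
$\theta$. Applying Lemma \ref{lem:kernel} to each $e_k$, we obtain
\begin{equation}\label{eq:Z}
\dot Z\geq p\gamma\sum_{i,j}\frac{a_ia_j}{\rho_{ij}^p}
\bigg[\frac12-\frac32\sum_{\lambda_k<\Lambda}\frac{\Lambda}{\lambda_k}\,
\frac{\la u_i-u_j,e_k\ra_\alpha^2}{\rho_{ij}}\bigg]
\geq p\gamma\Big[\frac12-\frac{3\sigma}{4p}\Big]Z=\frac{p\gamma}4Z .
\end{equation}
Suppose now that the points $u_i(T)$ are at mutual distances greater than
$\eps$. Using \eqref{eq:Z} on the left, and separating the diagonal terms on the
right, we find
$$
N^2(4R^2+1)^{-p}\,\e^{p\gamma T/4}\leq Z(T)
\leq C\big(N\e^{p\gamma T}+N^2\eps^{-2p}\big).
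$$
Thus, for some $C_0$ independent of $N$, $T$ and $\eps$,
$$
1\leq C_0\big(N^{-1}\e^{3p\gamma T/4}+\eps^{-2p}\e^{-p\gamma T/4}\big).
$$
For $\eps=(2C_0)^{1/(2p)}\e^{-\omega T}$ the second term contributes $1/2$, and so
$$
N\leq2C_0\,\e^{3p\gamma T/4}=2C_0\,\e^{d\omega T}.
$$
Take a maximal subset of $F$ with mutual distances greater than this $\eps$. It
has at most $2C_0\e^{d\omega T}$ points, and the closed $\eps$-balls around them
cover $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\{x_n\}$ be bounded and $t_n\to\infty$. For each $T$, all but finitely many
of the points $S_\alpha(t_n)x_n$ lie in $S_\alpha(T)\B_\alpha$. By Proposition
\ref{prop:count}, they form a totally bounded set. So $S_\alpha(t)$ is
asymptotically compact. An asymptotically compact semigroup of continuous maps
with a bounded absorbing set has a global attractor \cite[Section I.1]{T}. By
invariance, $\A_\alpha\subset S_\alpha(T)\B_\alpha$ for every $T$, and
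Proposition \ref{prop:count} gives $\dim_{\V_\alpha}\A_\alpha\leq d=18\sigma$.

It remains to estimate $\sigma$. By \eqref{eq:weyl},
$\Lambda/\lambda_k\leq(m/k)^{2/3}$ with $m=c(\Lambda/\lambda_1)^{3/2}$. Hence
$$
\sigma\leq\sum_{k<m}(m/k)^{2/3}\leq3m=3c\,(\Lambda/\lambda_1)^{3/2}.
$$
Since $\Lambda/\lambda_1=64\G^4+16\G^2/(\alpha\sqrt{\lambda_1})$, this is the
first bound in \eqref{eq:bounds}. If $\Lambda\leq\lambda_1$, then $\sigma=0$ and
the second bound is trivial. If $\Lambda>\lambda_1$, then
$2\kappa/\alpha\leq\Lambda/2+2\kappa^2/(\lambda_1\alpha^2)$. Consequently
$$
\Lambda\leq2\kappa^2+\frac{4\kappa^2}{\lambda_1\alpha^2}
\leq256\,\frac{1+\lambda_1\alpha^2}{\alpha^2}\,\G^4,
$$
which gives the second bound.
\end{proof}

\section{Exponential attractors}

\noindent Proposition \ref{prop:count} concerns the whole absorbing ball, and not
only the attractor. Coverings of this kind are known to produce exponential
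attractors \cite{EFNT,CS}, and we spell out the construction. Below, $\dist$ is
the Hausdorff semidistance in $\V_\alpha$.

\begin{theorem}\label{thm:exp}
There is a compact, positively invariant set $\E_\alpha\supset\A_\alpha$, bounded
in $\dom(A)$, such that
$$
\dim_{\V_\alpha}\E_\alpha\leq1+18\sigma .
$$
Moreover, there are $\beta>0$ and an increasing function $Q$, both depending on
$\alpha$, such that
$$
\dist(S_\alpha(t)U,\E_\alpha)\leq Q\Big(\sup_{u\in U}\|u\|_\alpha\Big)\e^{-\beta t},
\qquad t\geq0,
$$
for every bounded set $U\subset\V_\alpha$.
\end{theorem}

For the regularity we use the splitting of \cite[Section 3.2]{CZG}.

\begin{lemma}\label{lem:reg}
There is a compact, positively invariant set $\D_\alpha\subset\B_\alpha$, bounded
in $\dom(A)$, such that $\dist(S_\alpha(t)\B_\alpha,\D_\alpha)\leq R\e^{-\mu t}$
for $t\geq0$.
\end{lemma}

\begin{proof}
Given a solution $u$ in $\B_\alpha$, consider
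$$
\dot z+\alpha^2A\dot z+\nu Az+B(u,z)=g,\qquad z(0)\in\B_\alpha\cap\dom(A).
$$
Since $|B(u,z)|\leq\|u\|_{L^6}\|\nabla z\|_{L^3}\leq C\|u\|\|z\|^{1/2}|Az|^{1/2}$,
this is a linear ordinary differential equation in $\dom(A)$, as well as in
$\V_\alpha$. The function $z$ satisfies \eqref{eq:energy}, so it stays in
$\B_\alpha$. Put $\Psi(z)=\|z\|^2+\alpha^2|Az|^2$. Testing with $Az$ and using
Young's inequality, we get
$$
\ddt\Psi(z)+\mu\Psi(z)\leq\ddt\Psi(z)+\nu|Az|^2\leq C_1
$$
for some constant $C_1$. Hence $z$ cannot leave the compact set
$$
\D_\alpha=\{z\in\B_\alpha\cap\dom(A):\Psi(z)\leq C_1/\mu\}.
$$
If $z(0)=u(0)\in\D_\alpha$, then $z=u$, which proves the invariance. If $z(0)=0$,
then $z(t)\in\D_\alpha$ for all $t$, and the identity
$\ddt\|u-z\|_\alpha^2+2\nu\|u-z\|^2=0$ gives $\|u(t)-z(t)\|_\alpha\leq R\e^{-\mu t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $L$ bound both the norm and the Lipschitz constant of the vector field of
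\eqref{eq:NSV} on $\B_\alpha$. For $n\in\N$, let $E_n$ be the set of centers given
by Proposition \ref{prop:count} for $F=S_\alpha(n)\D_\alpha$. Define
$$
\E_\alpha=\overline{\bigcup_{n\in\N}\,\bigcup_{t\geq0}S_\alpha(t)E_n}\subset\D_\alpha .
$$
This set is compact and positively invariant.

Fix an integer $T\geq1$. The points $S_\alpha(t)x$ with $x\in E_n$ and $n+t\geq T$
belong to $S_\alpha(T)\B_\alpha$. The remaining ones lie on at most
$CT\e^{d\omega T}$ arcs, each of length at most $LT$. So $\E_\alpha$ is covered by
$CT^2\e^{(d+1)\omega T}$ balls of radius $C\e^{-\omega T}$, and its dimension is at
most $d+1$.

Since $S_\alpha(t)\D_\alpha\subset S_\alpha(\lfloor t\rfloor)\D_\alpha$, we have
$\dist(S_\alpha(t)\D_\alpha,\E_\alpha)\leq C\e^{-\omega t}$. We now use the
transitivity argument of \cite{FGMZ}. The map $S_\alpha(t)$ has Lipschitz constant
at most $\e^{Lt}$ on $\B_\alpha$, so Lemma \ref{lem:reg} yields
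$$
\dist(S_\alpha(t+s)\B_\alpha,\E_\alpha)\leq R\e^{Lt-\mu s}+C\e^{-\omega t}.
$$
Taking $s=(L+\omega)t/\mu$, we see that $\B_\alpha$ is attracted at the rate
$\beta=\omega\mu/(\mu+L+\omega)$. By \eqref{eq:energy}, a bounded set stays
bounded and enters $\B_\alpha$ in a time controlled by its radius. This gives the
function $Q$. Finally, $\E_\alpha$ is closed and attracts the invariant set
$\A_\alpha$, so it contains it.
\end{proof}

\begin{remark}
Theorem \ref{thm:exp} contains \cite[Theorem 4.1]{CZG}, and shows that
$\E_\alpha$ obeys the estimate \eqref{eq:CZG} increased by one. In
\cite[Theorem 5.6]{CZG} the bound for $\E_\alpha$ is written as
$1+\dim_{\V_\alpha}\A_\alpha$. We compare $\dim_{\V_\alpha}\E_\alpha$ only with
the upper bound for $\A_\alpha$, and not with its actual dimension.
\end{remark}

\section{The Navier-Stokes limit}

\noindent For completeness, we recover \cite[Theorem 6.5]{CZG}. Nothing in this
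section is new: we apply the compactness argument of that paper directly to
complete trajectories.

Let $\B_0$ be the closed ball of $\H$ whose radius is the value of $R$ at
$\alpha=1$, and let $\dist_w$ be the semidistance associated with a metric for its
weak topology. The weak attractor $\A_w$ of Foias and Temam \cite{FT} consists of
the values $u(0)$ of the Leray-Hopf solutions $u:\R\to\B_0$. These are the weakly
continuous functions in $L^2_{loc}(\R;\V)$ that satisfy \eqref{eq:NSV} with
$\alpha=0$ and $\frac12\ddt|u|^2+\nu\|u\|^2\leq\la g,u\ra$ in the sense of
distributions.

\begin{theorem}
We have $\lim_{\alpha\to0}\dist_w(\A_\alpha,\A_w)=0$.
\end{theorem}

\begin{proof}
Let $\alpha_n\to0$ and $x_n\in\A_{\alpha_n}$. It suffices to show that a
subsequence of $\{x_n\}$ converges weakly to a point of $\A_w$. By invariance,
there are solutions $u_n:\R\to\A_{\alpha_n}\subset\B_0$ with $u_n(0)=x_n$. By
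\eqref{eq:energy}, they are bounded in $L^2_{loc}(\R;\V)$. The operator
$(I+\alpha_n^2A)^{-1}$ has norm at most one on the dual space $\V^*$, and
$\|B(u,u)\|_{\V^*}\leq2|u|^{1/2}\|u\|^{3/2}$. So the derivatives $\dot u_n$ are
bounded in $L^{4/3}_{loc}(\R;\V^*)$.

By the Aubin-Lions and Arzel\`a-Ascoli theorems, a subsequence converges to some
$u:\R\to\B_0$ strongly in $L^2_{loc}(\R;\H)$, locally uniformly in $\V^*$, and
weakly in $L^2_{loc}(\R;\V)$. Moreover, $\alpha_n^2\|u_n\|^2\to0$ in
$L^1_{loc}(\R)$. We can thus pass to the limit in \eqref{eq:NSV}. Weak lower
semicontinuity turns the identity
$\frac12\ddt\|u_n\|_{\alpha_n}^2+\nu\|u_n\|^2=\la g,u_n\ra$ into the energy
inequality for $u$. Hence $u$ is a Leray-Hopf solution, and
$x_n\rightharpoonup u(0)\in\A_w$ along the subsequence.
\end{proof}

\end{document}
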